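\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\artanh}{\mathop{\rm artanh}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{On the Kurtosis and the Higher Cumulants of Long-Crested Gravity Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the statistics of long-crested waves in deep water at the accuracy of weak turbulence theory, with both bound and free modes included. For a spectrum of any shape and width, the large-time kurtosis is reduced to an integral of the cube of the spectrum plus an absolutely convergent integral with an elementary kernel. Two-sided bounds follow; in particular, the excess kurtosis always exceeds $8/3$ of the squared skewness. For narrow spectra of any shape we derive the cumulants of every order and sum their generating function in closed form.
\end{abstract}

\maketitle

\section{Introduction}

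In long wave flumes, high crests occur much more often than linear theory allows \cite{ONO04}. A linear sea with random phases is Gaussian, and its crests follow the Rayleigh law if the spectrum is narrow \cite{LH52}. Departures from this picture are measured by the cumulants $\kappa_m$ of the surface elevation. In normalized form they are $\lambda_m=\kappa_m/m_0^{m/2}$, with $m_0$ the variance; $\lambda_3$ is the skewness and $\lambda_4$ the excess kurtosis.

The earliest corrections came from bound modes. Longuet-Higgins \cite{LH63} obtained the skewness for an arbitrary spectrum, and Tayfun \cite{TAY80} the corresponding crest distribution. Janssen \cite{JAN03} then showed that quasi-resonant interactions of free modes produce kurtosis. Onorato, Osborne and Serio \cite{ONO05} joined the two effects in general formulas for the third and fourth moments, and Janssen \cite{JAN09} worked out the bound part in full from the canonical transformation of \cite{KRA94}.

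The resulting kurtosis is a multiple integral whose kernel is lengthy and, at large times, singular. For broad spectra it has been evaluated numerically and fitted \cite{AS14,GL24}. The free part is known analytically for a narrow spectrum of Gaussian shape \cite{MJ06,FED15,JJ19}, with a band-width correction proposed in \cite{FED14}. Less is known beyond the fourth moment, although non-Gaussian densities need the higher cumulants as input \cite{KZF24}. Tail probabilities have been computed by numerical optimization \cite{DGV18,DGOV19}, and the leading Gaussian exponent has been proved for small periodic waves \cite{BGMS25}. For strongly nonlinear envelopes, a distribution has been derived from a soliton gas conjecture \cite{CE26}.

Here we go beyond these results in two ways, for long-crested waves in deep water. First, we obtain the total large-time kurtosis in closed form for any spectrum, equation (\ref{kurt}), together with the bounds (\ref{bounds}). Second, for narrow spectra of any shape, we obtain all the cumulants, equations (\ref{gen})--(\ref{odd}). To our knowledge both results are new.

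The accuracy is that of \cite{JAN03,ONO05,JAN09}. The free modes are Gaussian at the initial time, with one-sided frequency spectrum $S(\omega)$. By $\kappa_m$ we always mean the leading term of the weakly nonlinear expansion, which is of degree $m-1$ in $S$. The large-time limit is taken in this term. Physically, it describes times that are long compared with the dispersive time and short compared with the nonlinear one.

\section{Third Order Theory for Long-Crested Waves}

We need the forced response to three waves travelling in the same direction. Solutions of this problem exist \cite{ZC99}; we derive a compact form suited to averaging. We set $g=1$. The potential $\phi$ is harmonic, and at $z=\eta$ it satisfies
\begin{equation}\label{bc}
E\equiv\phi_{tt}+\phi_z+\partial_t|\nabla\phi|^2
+\tfrac12\nabla\phi\cdot\nabla|\nabla\phi|^2=0,\qquad
\eta=B\equiv-\phi_t-\tfrac12|\nabla\phi|^2 .
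\end{equation}
A linear component has a signed frequency $\omega$, wave-number $k=\omega|\omega|$, elevation $e^{i(kx-\omega t)}$ and potential $-(i/\omega)e^{i(kx-\omega t)+|k|z}$. Subscripts will denote the coefficient of the product of the amplitudes of distinct components. For two harmonic exponentials, $\nabla\phi\cdot\nabla\tilde\phi=(|k||\tilde k|-k\tilde k)\phi\tilde\phi$, which vanishes unless the wave-numbers have opposite signs.

If all the frequencies are positive, the potential therefore stays linear, and $\eta=B$ gives
\begin{equation}\label{plus}
\eta_{12}=k_1+k_2,\qquad \eta_{123}=(k_1+k_2+k_3)^2 .
\end{equation}

Now take the frequencies $a$, $b$, $-c$, with $a,b,c>0$. For the pair $(a,-c)$, let $c_>$ and $c_<$ be the larger and the smaller of $a$ and $c$. Expanding (\ref{bc}) about $z=0$, with a prime for $\partial_z$ at $z=0$, we find
\begin{equation}\label{second}
\begin{split}
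&\phi_{ac}=2i\,{\rm sgn}(a-c)\,c_>,\qquad \eta_{ac}=-|a^2-c^2|,\\
&E'_{ac}=-8iac(a-c)c_<^2,\qquad
B'_{ac}=2a^2c^2-2c_>^4-4c_>c_<^3 .
\end{split}
\end{equation}
For the triplet we define
\begin{equation}
\begin{split}
&\Omega=a+b-c,\qquad K=a^2+b^2-c^2,\qquad \mu=\min(a^2,b^2,c^2,K),\\
&P=(a-c)(b-c),\qquad Q=a^2+ab+b^2-c(a+b),
\end{split}
\end{equation}
so that $\Omega^2=P+Q$, $K=Q-P$ and $c\Omega=ab-P$. We write $y_+=\max(y,0)$ and $Y=b(c^2-a^2)_++a(c^2-b^2)_+$. At third order, (\ref{bc}) becomes
\begin{align}
(\Omega^2-|K|)\phi_{abc}&=8ic\,\Omega Y-8iabc^3+E'_{ac}+E'_{bc},\label{pot}\\
\eta_{abc}&=i\Omega\phi_{abc}+4cY+B'_{ac}+B'_{bc}
+a^2\eta_{bc}+b^2\eta_{ac}+c^2\eta_{ab}+a^4+b^4+c^4 .\label{ele}
\end{align}
Up to the exchange of $a$ and $b$ there are three orderings: $c<a,b$; $a<c<b$; and $a,b<c$. In them $\mu$ equals $c^2$, $a^2$ and $K$ respectively. Inserting (\ref{second}) gives, in each of the three,
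\begin{equation}
(\Omega^2-|K|)\phi_{abc}=-8ic\,\mu Q,\qquad
\eta_{abc}=i\Omega\phi_{abc}-K^2+2\mu K-4c\Omega\mu .
\end{equation}
For $K>0$ we have $\Omega^2-|K|=2P$. For $K<0$ we have $\Omega^2-|K|=2Q$ and $\mu=K$, so the zero of $Q$ cancels; this is the vanishing of the nontrivial four-wave interaction found in \cite{DZ94}. The two cases combine into
\begin{equation}\label{kernel}
\eta_{abc}=-K|K|-2\mu_+K+\frac{h}{P},\qquad h=4ab\,\mu_+K .
\end{equation}
The only poles are at $a=c$ and $b=c$. Their residues reproduce the mutual frequency shift of \cite{LHP62}.

\section{Kurtosis: Bound and Free Waves for Arbitrary Band-Width}

We assume that $S$ is H\"older continuous and vanishes outside a compact interval of positive frequencies. Each sign of the frequency carries the weight $S/2$. The average of the second order kernel over the relative sign is $\min(k_1,k_2)$. With
\begin{equation}
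\ell(\omega)=\int\min(\omega^2,\omega'^2)S(\omega')d\omega',\qquad
M=\int\ell^2S\,d\omega,\qquad L=\int\omega^6S^3d\omega,
\end{equation}
Wick's rule gives the skewness of \cite{LH63}, $\kappa_3=3\int\ell S\,d\omega$, and
\begin{equation}\label{wick}
\kappa_4(t)=12M+\re\int\left[G_{+++}(t)+3G_{++-}(t)\right]S(a)S(b)S(c)\,da\,db\,dc .
\end{equation}
Here $G(t)$ is the third order kernel of the initial value problem, divided by the phase factor of its three linear components. The initial data contain their second order bound waves, so no free wave appears at second order.

The third order fields of total wave-number $K$ obey a linear system forced at the total frequency $\Omega$. Solving it in normal variables gives
\begin{equation}
G(t)=\sum_\pm\left[F_\pm\frac{1-e^{i\Delta_\pm t}}{\Delta_\pm}
+C_\pm e^{i\Delta_\pm t}\right],\qquad \Delta_\pm=\Omega\mp\sqrt{|K|}.
\end{equation}
The forcings $F_\pm$ are bounded, because the first and second order kernels are. The sum $\sum F_\pm/\Delta_\pm$ is the steady kernel (\ref{plus}) or (\ref{kernel}). The coefficients $C_\pm$ are set by the cubic terms of the canonical transformation, and we assume only that they are integrable.

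For three positive frequencies both $\Delta_\pm$ stay away from zero. For $(a,b,-c)$ so does $\Delta_-$, since $c^2\le a^2+b^2+|K|$; hence $F_+/\Delta_+-h/P$ is bounded. The phases $\Delta_\pm$ are piecewise analytic and nowhere locally constant. By the Riemann--Lebesgue lemma, every oscillating term with an integrable coefficient disappears from (\ref{wick}) as $t\to\infty$. The limit is thus independent of the choice of canonical transformation, and the only delicate term is
\begin{equation}
I(t)=3\int H\,\frac{1-\cos(\rho pqt)}{pq}\,dp\,dq\,dc .
\end{equation}
Here $p=a-c$, $q=b-c$, $H=hS(a)S(b)S(c)$ and $\rho=2/(\Omega+\sqrt K)$.

The function $H$ is H\"older continuous, with some exponent $\theta>0$. Suppose first that $\rho=1$. Only the part of $H$ that is odd in both $p$ and $q$ contributes. That part is $O(|pq|^{\theta/2})$, so it is integrable against $1/pq$. The cosine then drops out as $t\to\infty$, leaving a principal value.

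The general case reduces to this one by a partition of unity. Near $p=0$ and near $q=0$ the factor $\rho$ is smooth and positive. We use $\rho p$ as a coordinate near $p=0$, and $\rho q$ near the rest of $q=0$. These changes preserve principal values. Therefore
\begin{equation}
I(\infty)=3\lim_{\delta\to0}\int_{|p|,|q|>\delta}\frac{H}{pq}\,dp\,dq\,dc .
\end{equation}

We now remove the strip $|a-b|<\delta$, so that the domain becomes symmetric in $a,b,c$. The strip leaves a finite contribution, as in the Poincar\'e--Bertrand formula. We rescale $p$ and $q$ by $\delta$ and use dominated convergence, with
\begin{equation}
\int_{|p|,|q|>1,\ |p-q|<1}\frac{dp\,dq}{pq}
=4\int_1^\infty\ln\Big(1+\frac1p\Big)\frac{dp}{p}=\frac{\pi^2}{3}.
\end{equation}
Since $h=4c^6$ on the diagonal, the strip contributes $4\pi^2L$ to $I(\infty)$.

On the remaining domain we symmetrize. Let $\omega_1<\omega_2<\omega_3$ be the ordered frequencies, $k_j=\omega_j^2$ and $\Lambda=k_1+k_2-k_3$. For $c=\omega_1,\omega_2,\omega_3$ we have $\mu_+=k_1,k_1,\Lambda_+$ respectively. Sums over these three choices give
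\begin{equation}\label{sums}
\begin{split}
(k_1+k_2+k_3)^2-\sum K|K|&=8k_1k_2-2\Lambda_+^2,\\
-2\sum\mu_+K&=-4k_1k_3-2\Lambda_+^2,\\
\sum\frac hP&=4k_1(k_1+k_2+k_3)
+\frac{4\omega_1\omega_2(\Lambda_+^2-k_1\Lambda)}{(\omega_3-\omega_1)(\omega_3-\omega_2)} .
\end{split}
\end{equation}
The last line uses $\sum abK/P=k_1+k_2+k_3$, which follows from the interpolation identities $\sum ab/P=1$ and $\sum c/P=0$. The symmetrized kernel of $12M$ is $4k_1^2+8k_1k_2$. Adding these terms and restoring $g$, we obtain the large-time fourth cumulant
\begin{equation}\label{kurt}
\kappa_4=\frac{4\pi^2}{g^2}\int\omega^6S^3d\omega
+\frac{6}{g^2}\int_{\omega_1<\omega_2<\omega_3}W\,S_1S_2S_3\,d\omega_1d\omega_2d\omega_3 ,
\end{equation}
where $S_j=S(\omega_j)$, $\Lambda=\omega_1^2+\omega_2^2-\omega_3^2$ and
\begin{equation}\label{W}
W=8\omega_1^4+20\omega_1^2\omega_2^2+
\begin{cases}
-4\Lambda^2-\dfrac{4\omega_1\omega_2(\omega_2+\omega_3)\Lambda}{\omega_3-\omega_1},&\Lambda>0,\\[10pt]
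\dfrac{4\omega_1^3\omega_2|\Lambda|}{(\omega_3-\omega_1)(\omega_3-\omega_2)},&\Lambda\le0 .
\end{cases}
\end{equation}
The kernel is singular only where all three frequencies coincide, and it is integrable there. This justifies the limit $\delta\to0$. No assumption on the band-width has been made.

The explicit kernel allows us to bound the kurtosis; we take $g=1$ again. The identity $2P+K=\Omega^2$ gives $|\Lambda|\le2(\omega_3-\omega_1)(\omega_3-\omega_2)$ for $\Lambda\le0$. Hence
\[
W\le8k_1^2+20k_1k_2+8\omega_1^3\omega_2\le12(k_1^2+2k_1k_2),
\]
and the last expression is the kernel of $36M$.

In the other direction, $\Lambda_+\le k_1$. Without its singular term, $W$ is therefore at least $4k_1^2+20k_1k_2\ge8(k_1^2+2k_1k_2)$, the kernel of $24M$. In the singular term put $\omega_1=r_1\omega_3$ and $\omega_2=r_2\omega_3$. H\"older's inequality gives
\[
\int\omega^6S(r_1\omega)S(r_2\omega)S(\omega)\,d\omega\le(r_1r_2)^{-7/3}L .
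\]
On the domain $0<r_1<r_2<1$, $r_1^2+r_2^2>1$ we have $r_1^2+r_2^2-1\le(r_1r_2)^2\le(r_1r_2)^{4/3}$. The magnitude of the singular contribution is thus at most
\begin{equation}
24L\int\frac{(1+r_2)(r_1^2+r_2^2-1)}{(r_1r_2)^{4/3}(1-r_1)}dr_1dr_2
\le48L\int\frac{dr_1dr_2}{1-r_1}
=48\Big[\ln(2+\sqrt2)-\frac\pi4\Big]L<21.3\,L .
\end{equation}
Finally, the Cauchy--Schwarz inequality gives $M\ge\kappa_3^2/9m_0$. For every nonzero spectrum we conclude that
\begin{equation}\label{bounds}
18L+24M\le g^2\kappa_4\le4\pi^2L+36M,\qquad \lambda_4>\tfrac83\lambda_3^2 .
\end{equation}
The large-time kurtosis of a long-crested sea is therefore always positive, and the two sides of (\ref{bounds}) differ by a factor smaller than $2.2$. The same estimates show that (\ref{kurt}) converges absolutely for bounded spectra with a tail $\omega^{-n}$, $n>7/3$. This includes the JONSWAP spectrum, with no high-frequency cut-off.

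It is instructive to expand (\ref{kurt}) for a spectrum of Gaussian shape, cut off far in its tails. Let it have peak $\omega_0$, standard deviation $\nu\omega_0$ and steepness $\epsilon=k_0\sqrt{m_0}$, with $k_0=\omega_0^2/g$. Writing $\omega_j=\omega_0(1+y_j)$, we have
\[
\frac{W}{\omega_0^4}=24-\frac{8+24y_1+28y_2-12y_3}{y_3-y_1}+O(\nu).
\]
For three ordered Gaussian samples, $\langle1/(y_3-y_1)\rangle=3\ln3/(2\sqrt\pi\,\nu)$. By reflection symmetry, $y_j/(y_3-y_1)$ has mean $-\frac12,0,\frac12$ for $j=1,2,3$. Hence
\begin{equation}\label{gauss}
\lambda_4=\epsilon^2\left[\frac{2\pi}{\sqrt3\,\nu^2}-\frac{12\ln3}{\sqrt\pi\,\nu}
+42+\frac{10\pi}{\sqrt3}+O(\nu)\right].
\end{equation}
The first term is the result of Mori and Janssen \cite{MJ06}. The second comes from the non-analytic factor $\mu$, that is, from the wave-induced mean flow. It is absent from the correction of \cite{FED14}, which starts at relative order $\nu^2$. As a further check, $12M$ and the first line of (\ref{sums}) add up to $18\epsilon^2$ for a narrow spectrum, which is the bound kurtosis of \cite{JAN09}.

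\section{Cumulants of Any Order: Narrow Spectra of Arbitrary Shape}

The dominant term of (\ref{kurt}) for a narrow spectrum is local in frequency. We now show that this holds for all the even cumulants. We use the standard narrow-band description \cite{ZAK68},
\begin{equation}\label{nls}
\eta=\re\big(Ae^{i\vartheta}\big)+\tfrac12k_0\re\big(A^2e^{2i\vartheta}\big),\qquad
iu_\tau+u_{\xi\xi}+2|u|^2u=0 .
\end{equation}
Here $\vartheta$ is the carrier phase, $u=\sqrt2k_0^2\bar A$ (a bar denotes the complex conjugate), $\xi=x-\omega_0t/2k_0$ and $\tau=\omega_0t/8k_0^2$. The statistics do not depend on $\vartheta$, which we set to zero. We write $u=\int f(p,\tau)e^{ip\xi-ip^2\tau}dp$, start at $\tau=-T$ and observe at $\tau=0$. The initial value $v=f(\cdot,-T)$ is Gaussian, with
\begin{equation}\label{units}
\langle v(p)\bar v(p')\rangle=2n(p)\delta(p-p'),\qquad
n=k_0^3\omega_0S,\qquad |dp|=(2k_0/\omega_0)\,d\omega .
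\end{equation}
We take $n$ smooth and of compact support.

Consider first $X[v]=\re u(0,0)$, and define its gradient by $\delta X=\re\int\overline{\nabla X}\,\delta v\,dp$. Its $m$th cumulant is the sum of the connected Wick diagrams on $m$ copies of $X$. Each pairing carries a factor $n$, so the leading diagrams have $m-1$ pairings and are trees. Choosing one copy as the root, the trees are generated by iterating
\begin{equation}\label{tree}
v_\zeta=\zeta\,n\nabla X[v_\zeta],\qquad
\sum_m\kappa_m(X)\frac{\zeta^{m-1}}{(m-1)!}=X[v_\zeta].
\end{equation}
This is the optimality condition solved numerically in \cite{DGV18,DGOV19}. We shall solve it for $T\to\infty$ with the scattering transform, a strategy used for the Kardar--Parisi--Zhang equation in \cite{KLD21}. All the quantities below are formal power series in $\zeta$, and all the statements hold order by order.

The Zakharov--Shabat problem \cite{ZS72} is
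\begin{equation}
\alpha_\xi=-\bar ue^{ip\xi}\beta,\qquad \beta_\xi=ue^{-ip\xi}\alpha,\qquad
(\alpha,\beta)\to(1,0)\quad\mbox{as }\xi\to-\infty .
\end{equation}
For real $p$ it conserves $|\alpha|^2+|\beta|^2=1$. The limit $\alpha(+\infty)$ is analytic for ${\rm Im}\,p>0$ and is a constant of the motion of (\ref{nls}). The ratio $w=e^{ip\xi}\beta/\alpha$ obeys
\begin{equation}\label{ric}
w_\xi=ipw+u+\bar uw^2,\qquad \ln\alpha(+\infty)=-\int\bar uw\,d\xi .
\end{equation}
Let $s(p)=\beta(+\infty)$ at $\tau=0$. Then $s=2\pi f(p,0)+O(f^3)$. By translation invariance, each term of this series is supported on sums and differences of the wave-numbers of $f$. The map $f\mapsto s$ is thus invertible among series with smooth, compactly supported coefficients. The reflection $u(\xi)\to\bar u(-\xi)$ conjugates both $f$ and $s$, so real $s$ corresponds to real $f$.

We first express $X$ through $s$. Let $\alpha_0,\beta_0$ be the values at $\xi=0$. For real $f$, the reflection symmetry shows that the transfer matrices of the left and right half-lines are
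\[
\begin{pmatrix}\alpha_0&-\bar\beta_0\\ \beta_0&\bar\alpha_0\end{pmatrix}
\quad\mbox{and}\quad
\begin{pmatrix}\alpha_0&-\beta_0\\ \bar\beta_0&\bar\alpha_0\end{pmatrix}.
\]
Hence $s=2\re(\alpha_0\bar\beta_0)$ and $1\pm s=|\alpha_0\pm\beta_0|^2$. With $w_0=\beta_0/\alpha_0$, this gives $\artanh s=\re\ln[(1+w_0)/(1-w_0)]$. By (\ref{ric}), $w_0$ is analytic in the upper half-plane and equals $iu(0,0)/p+O(p^{-2})$ there. Closing the contour yields
\begin{equation}\label{trace}
u(0,0)=\frac1{2\pi}\int\artanh s\,dp .
\end{equation}
For an arbitrary perturbation about a real $f$ it follows that
\begin{equation}\label{dX}
\delta X=\int R\,dp,\qquad R=\frac{\re\delta s}{2\pi(1-s^2)} .
\end{equation}
Indeed, for real $\delta f$ this is the derivative of (\ref{trace}), and for imaginary $\delta f$ both sides vanish by the reflection symmetry.

Next we relate $s$ to the initial value $v$. We call a $T$-dependent series \emph{tame} if each coefficient is smooth, is supported in a fixed compact set, and has each of its derivatives bounded by a power of $\ln T$. We call it \emph{negligible} if, in addition, each coefficient is bounded by a negative power of $T$. By interpolation the same is then true of its derivatives. The sign $\simeq$ will denote equality up to negligible terms.

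Following \cite{KP11}, we apply stationary phase to the equation for $f$:
\begin{equation}\label{profile}
f_\tau=2i\int f(p+q)\bar f(p+q+q')f(p+q')e^{2iqq'\tau}dq\,dq'
=\frac{2\pi i}{|\tau|}|f|^2f+O(\tau^{-2}).
\end{equation}
The remainder, and each of its $p$-derivatives, is bounded in terms of finitely many derivatives of the three factors. Each time integration therefore costs at most a logarithm. By induction on the order, the flow between $-T$ and $0$ and its linearization, in either direction, preserve tame series and negligible differences.

The leading term of (\ref{profile}) only rotates the phase. Thus $|f(p,-T)|^2\simeq J(p)$, where $J$ is the limit of $|f|^2$ as $\tau\to-\infty$. The error is multilinear in $f(\cdot,0)$, so this relation can be linearized along any tame perturbation.

To identify $J$, we use (\ref{ric}) with ${\rm Im}\,p>0$. The term of degree $2j+2$ in $\ln\alpha(+\infty)$ is bounded by a constant times $\|u\|_2^2\|u\|_\infty^{2j}$. For $j\ge1$ it vanishes as $\tau\to-\infty$, because $\|u\|_\infty$ decays as $|\tau|^{-1/2}$ up to logarithms. The quadratic term gives $\ln\alpha(+\infty)=2\pi i\int J(p')\,dp'/(p'-p)$. Taking the real part on the real axis, we recover the formula of Zakharov and Manakov \cite{ZM76}:
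\begin{equation}\label{ZM}
|v|^2\simeq J=-\frac{1}{4\pi^2}\ln(1-|s|^2).
\end{equation}

We can now solve (\ref{tree}). Take the solution of (\ref{nls}) whose scattering coefficient at $\tau=0$ is
\begin{equation}\label{ansatz}
s(p)=2\pi\zeta\,n(p),
\end{equation}
and let $v_*$ be its value of $f$ at $\tau=-T$. Let $R[\chi]$ be the function $R$ of (\ref{dX}) produced by a tame perturbation $\delta v=\chi$. Linearizing (\ref{ZM}) gives
\begin{equation}\label{local}
\zeta\,nR[\chi]\simeq\re(\bar v_*\chi).
\end{equation}

For any fixed smooth real function $\varphi(p)$, we claim that $R[\varphi\chi]\simeq\varphi R[\chi]$. By (\ref{local}), the difference is negligible after multiplication by $n$, whatever $n$ is used in (\ref{ansatz}). To remove this factor, fix an order in $\zeta$ and replace $n$ by $n+jn_1$. Here $n_1$ is a smooth nonnegative bump, equal to one on an interval containing the support of the original coefficient. On that interval we may divide by $n+jn_1$ for $j=1,2,\dots$, so the coefficient is negligible there for these $j$. It is a polynomial in $j$ of fixed degree, and Lagrange interpolation proves the claim at $j=0$.

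Taking $\varphi=n$ and using (\ref{dX}) and (\ref{local}), we get
\begin{equation}
\zeta\re\int n\overline{\nabla X[v_*]}\,\chi\,dp=\zeta\int R[n\chi]\,dp
\simeq\re\int\bar v_*\chi\,dp .
\end{equation}
The residual $Z=\zeta n\nabla X[v_*]-v_*$ therefore has a negligible scalar product with every tame $\chi$.

The residual is itself tame. Indeed, the linearized flow conserves ${\rm Im}\int\overline{\delta_1f}\,\delta_2f\,dp$. Hence $\nabla X$ is $i$ times the value at $-T$ of the linearized solution with $\delta f(p,0)=-i$. At each order only a bounded range of $p$ enters $n\nabla X$, so this constant can be cut off smoothly.

Choosing for $\chi$ a coefficient of $Z$ shows that its $L^2$ norm decays as a power of $T$. By interpolation, $Z\simeq0$. Finally, the equation
\[
v_\zeta-v_*=\zeta n\big(\nabla X[v_\zeta]-\nabla X[v_*]\big)+Z
\]
determines each order from the lower ones, and induction gives $v_\zeta\simeq v_*$. By (\ref{trace}), the value of $u(0,0)$ generated by $v_\zeta$ has the real limit
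\begin{equation}\label{limit}
\lim_{T\to\infty}u(0,0)=\frac1{2\pi}\int\artanh\big(2\pi\zeta n(p)\big)\,dp .
\end{equation}

It remains to include the bound harmonic of (\ref{nls}). In a tree for $\lambda_m$, each cubic interaction brings a factor $\epsilon^2/\nu^2$ and each second harmonic a factor $\epsilon$, the total power of $\epsilon$ being $m-2$. At leading order in the band-width $\nu$, the even cumulants therefore contain no second harmonic and the odd ones exactly one. Rooting the odd trees at that harmonic amounts to evaluating $\frac12k_0\re A^2$ on $v_\zeta$. Returning to physical units with (\ref{units}), we obtain the generating function of the large-time cumulants of $\eta$:
\begin{equation}\label{gen}
\sum_m\kappa_m\frac{\zeta^m}{m!}=\int_0^\zeta U(\zeta')\,d\zeta'+\frac{k_0}{2}\,\zeta\,U(\zeta)^2,\qquad
U(\zeta)=\frac1\gamma\int\artanh\big(\gamma\zeta S(\omega)\big)\,d\omega ,
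\end{equation}
with $\gamma=\sqrt2\,\pi k_0\omega_0$. The series converges for $|\zeta|<1/(\gamma\max S)$. In terms of $I_j=\int S^{2j-1}d\omega$, its coefficients are
\begin{align}
\kappa_{2j}&=(2j-2)!\,\gamma^{2j-2}I_j,\label{even}\\
\kappa_{2j+1}&=\frac{(2j+1)!}{2}\,k_0\gamma^{2j-2}
\sum_{i=1}^{j}\frac{I_i\,I_{j+1-i}}{(2i-1)(2j-2i+1)} .\label{odd}
\end{align}

Equation (\ref{odd}) gives the known $\lambda_3=3\epsilon$. Equation (\ref{even}) gives $\kappa_4=4\pi^2k_0^2\omega_0^2\int S^3d\omega$, in agreement with (\ref{kurt}), which was derived independently from the full equations.

A check to all orders is provided by the equilibrium spectrum $n=1/[2\pi(1+p^2)]$, although its support is not compact. The trees of the corresponding Gibbs state are generated by the decaying solution of $-u_{\xi\xi}+u-2u^3=\zeta\delta(\xi)$, for which $2u(0)\sqrt{1-u(0)^2}=\zeta$. Equation (\ref{limit}) gives $u(0)=(\sqrt{1+\zeta}-\sqrt{1-\zeta})/2$, which solves this relation.

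For any spectral shape, the first new cumulants satisfy
\begin{equation}
\lambda_5=20\,\epsilon\lambda_4,\qquad \lambda_6\ge6\lambda_4^2 ,
\end{equation}
where the inequality follows from $I_2^2\le I_1I_3$. For a spectrum of Gaussian shape,
\begin{equation}
\lambda_{2j}=\frac{(2j-2)!}{\sqrt{2j-1}}\left(\frac{\pi\epsilon^2}{\nu^2}\right)^{j-1}.
\end{equation}
The factorial growth shows that a description truncated at the kurtosis misses terms that become important in the tail.

To summarize, for long-crested waves in deep water, equation (\ref{kurt}) replaces the kurtosis formula of \cite{ONO05,JAN09} at large times by an explicit expression valid for any band-width. Equation (\ref{gen}) extends the joint treatment of bound and free modes from the third and fourth cumulants to all of them, when the spectrum is narrow. Each cumulant is obtained at its leading order in steepness, and directional spreading is not covered. The Legendre transform of (\ref{gen}) is a natural candidate for the tail exponent of the elevation; establishing this would require exchanging the sum over orders with the large-time limit, which we have not done.

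\end{document}
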